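# A short proof that infinite entropy is generic for Hölder and Sobolev homeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give one short proof of both theorems of de Faria, Hazard and Tresser on generic infinite topological entropy, in the Hölder and in the Sobolev setting. We create a periodic orbit along which the map is differentiable with nonzero derivative, and then compose with small copies of an explicit folding map. The Sobolev case needs no smoothing and no approximation by bi-Lipschitz maps.

## 1. Statement and context

Let $M$ be a smooth compact manifold of dimension $d\ge2$, with a fixed Riemannian metric. As in the proofs of [4], $M$ has no boundary; boundaries are discussed in §5.

For $0\le\alpha<1$, let $\mathcal H^\alpha$ be the set of homeomorphisms $f$ of $M$ such that $f$ and $f^{-1}$ are $\alpha$-Hölder. For $1\le p,q<\infty$, let $\mathcal S^{p,q}$ be the set of homeomorphisms with $f\in W^{1,p}$ and $f^{-1}\in W^{1,q}$.

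We use the Hölder–Whitney and Sobolev–Whitney topologies of [4], which have the Baire property [2]. In them, $g_n\to f$ means that $g_n^{\pm1}\to f^{\pm1}$ uniformly and that, in every pair of charts, the coordinate expressions converge on compact sets in the relevant norm. For $\mathcal H^\alpha$ this norm is $C^\alpha$, for both the maps and their inverses. For $\mathcal S^{p,q}$ it is $W^{1,p}$ for the maps and $W^{1,q}$ for their inverses.

**Theorem.** *Let $X$ be one of the following spaces:*

- **(A)** *the closure of the bi-Lipschitz homeomorphisms in $\mathcal H^\alpha$, where $0\le\alpha<1$;*
- **(B)** *the whole space $\mathcal S^{p,q}$, where $d=2$ or $\max(p,q)>d-1$;*
- **(C)** *the closure of the bi-Lipschitz homeomorphisms in $\mathcal S^{p,q}$, for any $1\le p,q<\infty$.*

*For every integer $N\ge1$, the set $\{g\in X: h_{\rm top}(g)\ge\log N\}$ contains an open dense subset of $X$. Hence infinite topological entropy is generic in $X$.*

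### Previous results

Yano [10] proved that infinite entropy is generic in the uniform topology. De Faria, Hazard and Tresser ([4], announced in [3]) treated the Hölder and Sobolev topologies. We refer to the arXiv version of [4]. Its Theorem 1 is (A). Its Theorem 2 is (B), with the stronger assumption $\min(p,q)>d-1$ when $d>2$. I know of no other proof of these theorems.

The proofs in [4] close an orbit and build a chain of horseshoes along it at the same time. They use Hölder gluing principles and two appendices on moving solid cylinders and on their bi-Lipschitz images.

The general Sobolev argument [4, §3.3.2] starts by assuming that $f$ is bi-Lipschitz after a small perturbation. This is automatic in (C). In (B) it is a two-sided form of the Ball–Evans approximation problem. Pratelli [7] solved the planar case $p=q=1$, but I know of no solution in the full range. A second argument [4, §3.3.1] handles $d=2$, $p>1$, $q=1$ by $p$-harmonic replacement.

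Johansson and Mescolini [6] recently proved an analogous theorem for flows of non-Lipschitz velocity fields. They use the linear structure of the space of fields to make the flow a translation near a periodic orbit.

### What is new

We never simplify the map near its periodic orbit. Instead we move the orbit to points where the map is already linear to first order. A horseshoe with one expanding direction then requires only that each derivative be *nonzero*. It need not be invertible, and such points are dense simply because a homeomorphism is nowhere locally constant.

This replaces the cylinder geometry, the $p$-harmonic surgery and the approximation step by one explicit formula (Lemma 4). Also, each of our three perturbations concentrates at a fixed finite set. One convergence lemma therefore controls all of them, and no gluing estimates are needed. As by-products, (B) needs a condition on only one exponent, and (C) needs none.

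The remaining ingredients are known, and we prove them again. The smallness of rescaled diffeomorphisms is the basic perturbation principle of [4]. Lemma 3 is Yano's pseudo-horseshoe argument [10], in the form with paths that also appears in [6]. Closing an orbit at a closest pair of points is an elementary form of Pugh's selection argument [8], also used in [6].

### The one quoted theorem

Besides the chain rule for composing a Sobolev map with a smooth diffeomorphism, we use the following classical result. Its Sobolev cases are also used in [4].

**Differentiability theorem** (Rademacher; Gehring–Lehto [5]; Väisälä [9]). *Let $F$ be a homeomorphism between open subsets of $\mathbb R^d$. Suppose that $F$ is locally Lipschitz, or that $d=2$ and $F\in W^{1,1}_{\rm loc}$, or that $F\in W^{1,p}_{\rm loc}$ with $p>d-1$. Then $F$ is differentiable almost everywhere, and its derivative agrees almost everywhere with its weak derivative.*

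Diffeomorphisms are smooth. A *chart* is a diffeomorphism $\chi$ from an open subset of $\mathbb R^d$ onto an open subset of $M$. It is *centred at $z$* if $\chi(0)=z$. We often omit the composition sign.

## 2. Small perturbations

Call a sequence of diffeomorphisms $\phi_n$ of $M$ *shrinking* if

- the maps $\phi_n^{\pm1}$ have a common Lipschitz constant $L$, and
- there is a finite set $Z$, every neighbourhood of which contains $\operatorname{supp}\phi_n$ for all large $n$.

**Lemma 1.** *Let $(\phi_n)$ be shrinking. If $f$ is bi-Lipschitz, then $\phi_nf\to f$ in $\mathcal H^\alpha$. If $f\in\mathcal S^{p,q}$, then $\phi_nf\to f$ in $\mathcal S^{p,q}$.*

*Proof.* Every point of $M$ is within $o(1)$ of a fixed point of $\phi_n$, so the Lipschitz bound gives $\phi_n^{\pm1}\to\mathrm{id}$ uniformly. Hence $\phi_nf\to f$ and $f^{-1}\phi_n^{-1}\to f^{-1}$ uniformly. In fixed charts and on fixed compact sets, put
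$$u_n=\phi_nf-f,\qquad v_n=f^{-1}\phi_n^{-1}-f^{-1}.$$
These are defined for large $n$ and tend to zero uniformly.

If $f$ is bi-Lipschitz, then $u_n$ and $v_n$ have bounded Lipschitz constants. They tend to zero in $C^\alpha$ by the elementary inequality
$$[u]_\alpha\le \operatorname{Lip}(u)^\alpha\,(2\|u\|_\infty)^{1-\alpha}.\tag{1}$$

Now let $f\in\mathcal S^{p,q}$ and put $E_n=\operatorname{supp}\phi_n$. Then $u_n$ vanishes off $f^{-1}(E_n)$, and $v_n$ vanishes off $E_n$. The chain rule gives, with $C$ independent of $n$,
$$\int|Du_n|^p\le C\int_{f^{-1}(E_n)}|Df|^p$$
and
$$\int|Dv_n|^q\le C\int_{E_n}\Big(|Df^{-1}|^q+|Df^{-1}|^q\circ\phi_n^{-1}\Big)\le C(1+L^d)\int_{E_n}|Df^{-1}|^q.$$
The last step is a change of variables by $\phi_n$, which preserves $E_n$. The sets $E_n$ and $f^{-1}(E_n)$ shrink to the finite sets $Z$ and $f^{-1}(Z)$, so their volumes tend to zero. Both right-hand sides therefore tend to zero, by absolute continuity of the integral. ∎

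Our shrinking sequences all arise as follows. Fix a compactly supported diffeomorphism $\Phi$ of $\mathbb R^d$. Let $\sigma_n$ be similarities of $\mathbb R^d$ with $\sigma_n(0)\to0$ and with ratios tending to $0$. The *small copies* $\sigma_n\Phi\sigma_n^{-1}$ have the same bi-Lipschitz constant as $\Phi$, and their supports shrink to $0$. For large $n$, transfer them to $M$ by a fixed centred chart and extend them by the identity. This gives a shrinking sequence. A termwise composition of finitely many shrinking sequences is again shrinking.

**Lemma 2.** *Suppose that $a_n\to z$ and $b_n\to z$ in $M$. There is a shrinking sequence $(\phi_n)$ such that, for large $n$, $\phi_n(a_n)=b_n$ and $\phi_n$ fixes every $x$ with*
$$\operatorname{dist}(x,\{a_n,b_n\})\ge\operatorname{dist}(a_n,b_n).$$

*Proof.* Take a smooth function $\beta$ that equals $1$ on the segment $[0,e_1]$ and is supported in $B(0,\frac34)\cup B(e_1,\frac34)$. The time-one map $\Phi$ of the vector field $\beta e_1$ sends $0$ to $e_1$.

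Work in a chart centred at $z$ whose derivative at $0$ is an isometry. Let $\phi_n$ be a small copy of $\Phi$ with $\sigma_n(0)=a_n$ and $\sigma_n(e_1)=b_n$, or the identity if $a_n=b_n$. It moves only points within Euclidean distance $\frac34|a_n-b_n|$ of $\{a_n,b_n\}$. The claim follows, because the ratio of Riemannian to Euclidean distance tends to $1$ near $z$. ∎

## 3. Folds

Fix $N\ge1$ and let $Q=[-1,1]^d$. A continuous map $G=(G_1,\dots,G_d):Q\to\mathbb R^d$ is a *fold* if
$$|G_m|<1\ \text{ on }Q\quad(2\le m\le d),\qquad (-1)^jG_1(x)>1\ \text{ whenever }x_1=j/N,\ j\in\mathbb Z.$$
These conditions are open in the uniform norm. A fold need not be injective.

A homeomorphism $g$ of $M$ *has a horseshoe* if there are $k\ge1$ and charts $\chi_i$, $i\in\mathbb Z/k$, such that each $\chi_{i+1}^{-1}g\chi_i$ is defined on $Q$ and is a fold there. Having a horseshoe is an open condition in the uniform topology.

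**Lemma 3.** *If $g$ has a horseshoe, then $h_{\rm top}(g)\ge\log 2N$.*

*Proof.* Put $Q_i=\chi_i(Q)$. The walls $x_1=j/N$ cut $Q_i$ into $2N$ closed slabs $P_{i,j}$, $-N\le j<N$. The map $g$ sends every wall outside $Q_{i+1}$. So for each $i$ the $2N$ compact sets
$$K_{i,j}=P_{i,j}\cap g^{-1}(Q_{i+1})$$
are pairwise disjoint. Choose $\varepsilon>0$ smaller than all the distances $\operatorname{dist}(K_{i,j},K_{i,j'})$ with $j\ne j'$.

A *crossing* of $Q_i$ is a path in $Q_i$ joining the two faces $x_1=\pm1$. Given $j$, any crossing has a subpath in $P_{i,j}$ joining the two walls of that slab. Consider the image of this subpath under $g$, in the chart $\chi_{i+1}$. Its first coordinate is above $1$ at one end and below $-1$ at the other, while its other coordinates stay in $(-1,1)$. Hence a further subpath lies in $K_{i,j}$ and is mapped by $g$ to a crossing of $Q_{i+1}$.

By induction, for every word $j_0,\dots,j_{n-1}$ there is a point $x$ with $g^t(x)\in K_{t,j_t}$ for $0\le t<n$, the first index being read modulo $k$. One point for each word gives an $(n,\varepsilon)$-separated set of cardinality $(2N)^n$. ∎

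**Lemma 4.** *Let $A:\mathbb R^d\to\mathbb R^d$ be linear, with $\ker A\subset\{x_1=0\}$. There is a compactly supported diffeomorphism $\Phi$ of $\mathbb R^d$ such that $\Phi A|_Q$ is a fold.*

*Proof.* By the hypothesis there is a linear form $\ell$ with $\ell(Ax)=x_1/2$ for all $x$. Choose a matrix $B$ with second row $\ell$ and with rows $3,\dots,d$ so small that $|(BAx)_m|<1$ for $x\in Q$ and $m\ge2$. We may take rows $2,\dots,d$ independent, and then choose the first row so that $\det B=1$.

Take $c>1+\max_{x\in Q}|(BAx)_1|$, and define the shears
$$S_t(y)=y+tc\cos(2\pi Ny_2)\,e_1 .$$
Then
$$S_1BAx=BAx+c\cos(\pi Nx_1)\,e_1,$$
and this is a fold on $Q$.

It remains to make $S_1B$ compactly supported without changing it on $A(Q)$. Take a smooth path $B_t$, $0\le t\le1$, from $I$ to $B$ in the connected group $SL_d(\mathbb R)$. Then $H_t=S_tB_t$ is an isotopy from the identity to $S_1B$. Multiply its velocity field $(\partial_tH_t)\circ H_t^{-1}$ by a compactly supported smooth function equal to $1$ near $\bigcup_tH_t(A(Q))$. The time-one map $\Phi$ of the resulting field equals $S_1B$ on $A(Q)$. ∎

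## 4. Proof of the theorem

Inversion is a homeomorphism $\mathcal S^{p,q}\to\mathcal S^{q,p}$ that preserves entropy. So in case (B) we may assume that $d=2$ or $p>d-1$.

Let $X_0$ be the set of bi-Lipschitz homeomorphisms in cases (A) and (C), and let $X_0=X$ in case (B). Then $X_0$ is dense in $X$ and stable under composition with diffeomorphisms.

Call a point $y$ *good* for $f$ if $f$ is differentiable at $y$ and $Df(y)\ne0$. **Every $f\in X_0$ has a dense set of good points.** Otherwise, by the differentiability theorem, the weak derivative of $f$ would vanish on some ball, and $f$ would be constant there.

The maps with a horseshoe form an open subset of $X$. By Lemma 3 it suffices to find one in each nonempty open set $\mathcal U\subset X$. Start with any $f\in\mathcal U\cap X_0$. Three times we replace $f$ by $\phi_nf$, where $(\phi_n)$ is shrinking and $n$ is large. By Lemma 1, the new map again lies in $\mathcal U\cap X_0$.

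**Step 1: create a periodic orbit.** Fix $x\in M$. If $x$ is periodic there is nothing to do. Otherwise, among the distinct points $x,f(x),\dots,f^n(x)$ choose a closest pair
$$b_n=f^s(x),\qquad a_n=f^t(x),\qquad s<t.$$
By compactness, $\operatorname{dist}(a_n,b_n)\to0$. After passing to a subsequence, $a_n$ and $b_n$ have a common limit. For large $n$, the map $\phi_n$ of Lemma 2 sends $a_n$ to $b_n$. By the choice of the pair, it fixes $f^j(x)$ for $s<j<t$. So $b_n$ is periodic for $\phi_nf$.

**Step 2: move the orbit to good points.** Now $f$ has a periodic orbit of distinct points $z_i$, $i\in\mathbb Z/k$, with $f(z_i)=z_{i+1}$. Choose good points $y_{i,n}\to z_i$. Then also $f(y_{i-1,n})\to z_i$.

Apply Lemma 2 at each $z_i$ and compose the $k$ resulting sequences. For large $n$ they act in disjoint neighbourhoods of the $z_i$. We obtain a shrinking sequence with
$$\phi_n\big(f(y_{i-1,n})\big)=y_{i,n}\qquad(i\in\mathbb Z/k).$$
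The points $y_{i,n}$ form a periodic orbit of $\phi_nf$. They are good for $\phi_nf$, because $\phi_n$ is a diffeomorphism.

**Step 3: fold.** Now $f$ has a periodic orbit of distinct good points $y_i$, $i\in\mathbb Z/k$, with $f(y_i)=y_{i+1}$. Take charts $\chi_i$ centred at $y_i$ with disjoint images. Near $0$, put
$$F_i=\chi_{i+1}^{-1}f\chi_i,\qquad A_i=DF_i(0)\neq0.$$
The kernel of $A_i$ is a proper subspace, and it does not depend on the target chart. After rotating each chart we may therefore assume that $\ker A_i\subset\{x_1=0\}$ for all $i$. Let $\Phi_i$ be given by Lemma 4 for $A_i$.

For large $n$, define $\phi_n$ to be the small copy $y\mapsto\Phi_i(ny)/n$ in the chart $\chi_{i+1}$, for each $i$, and the identity elsewhere. This sequence is shrinking. In the rescaled charts $\chi_{i,n}(x)=\chi_i(x/n)$ we have
$$\chi_{i+1,n}^{-1}\,(\phi_nf)\,\chi_{i,n}(x)=\Phi_i\big(nF_i(x/n)\big)\longrightarrow\Phi_i(A_ix).$$
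The convergence is uniform on $Q$, by the definition of differentiability at $0$. Each of the $k$ limits is a fold, and being a fold is an open condition. So for large $n$ the map $\phi_nf\in\mathcal U$ has a horseshoe.

This proves the first assertion of the theorem. Intersecting over $N$ gives the second. ∎

## 5. Two complements

Neither of these is needed for the theorem.

**Manifolds with boundary.** Cases (A) and (C) also hold when $\partial M\neq\emptyset$. The three steps above take place in the interior, provided the orbit chosen in Step 1 stays in a compact subset of the interior. So it suffices to approximate a bi-Lipschitz $f$ by bi-Lipschitz maps with such an orbit.

Choose a collar $\partial M\times[0,1]\subset M$. Attach $\partial M\times[-\varepsilon,0]$ to $M$, and extend $f$ by $\hat f(x,t)=(f(x),t)$. Let $c_\varepsilon$ map the enlarged manifold onto $M$ by compressing $[-\varepsilon,\varepsilon]$ affinely onto $[0,\varepsilon]$ and fixing all other points. Put $f_\varepsilon=c_\varepsilon\hat fc_\varepsilon^{-1}$.

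The maps $f_\varepsilon^{\pm1}$ are uniformly Lipschitz and agree with $f^{\pm1}$ outside an $O(\varepsilon)$-neighbourhood of $\partial M$. They therefore converge to $f^{\pm1}$ uniformly, in every $W^{1,p}$ with $p<\infty$, and, by (1), in $C^\alpha$. Finally, $f_\varepsilon$ preserves the interior hypersurface $\partial M\times\{\varepsilon/2\}$, which supplies the orbit. We claim (B) only for manifolds without boundary.

**Volume-preserving maps.** For $M$ without boundary, all the perturbations can be made to preserve the Riemannian volume. Use volume-preserving charts in Lemma 2 and Step 3. The two vector fields that we cut off, namely $e_1$ and the velocity field of $H_t$, are divergence-free on $\mathbb R^d$. Write each such field $v$ as $\iota_v(dx_1\wedge\dots\wedge dx_d)=d\omega$, and cut off $\omega$ instead of $v$, using a cutoff equal to $1$ near the relevant compact set. The model diffeomorphisms and their small copies then preserve volume, and the rest of the proof is unchanged.

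Thus (A) and (C) hold for the closures of the volume-preserving bi-Lipschitz homeomorphisms. Omitting the estimate for inverses in Lemma 1 gives the same conclusion for the $C^0\cap W^{1,p}$ closure, among homeomorphisms, of the volume-preserving Lipschitz homeomorphisms. This answers Problem 1 of [1] for $1\le p<\infty$.
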